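# Exact solution of the pole-flip transition and the threshold of chaos in the unbalanced, open Dicke model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The open Dicke model with unequal co- and counter-rotating couplings has become a standard test case for dissipative quantum chaos. Its semiclassical phase diagram is known largely from numerical continuation. It contains a pole-flip line, on which energy-conserving oscillations have been observed and next to which chaos appears. We solve the long-time dynamics at this line. The cavity field locks to one spin component on an explicit invariant sphere, where the motion is exactly that of the Lipkin-Meshkov-Glick model, and we obtain the transverse Floquet exponents of all periodic orbits. We also find the Hopf curve of the superradiant states in closed form. At zero detuning we then prove that chaos emerges from the sphere where $\lambda_+^2-\lambda_-^2$ exceeds $\kappa^2+\omega^2$, and not where it is smaller. Above this threshold the return map converges to an explicit expanding map of Boole type. This yields infinitely many periodic orbits, positive topological entropy, and scaling laws for a chaotic train of superradiant pulses. Below the threshold, and for $\kappa\ge\omega$, chaos is excluded from the entire phase space for couplings near the line.

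## I. Introduction

Any comparison of quantum with classical chaos requires knowing where the classical limit is chaotic. The Dicke model of atoms coupled to one cavity mode [1] has long been used for such comparisons in closed systems [2]. The Raman scheme of Dimer *et al.* [3], realized by Zhiqiang *et al.* [4], provides an open version in which the co- and counter-rotating couplings $\lambda_-$ and $\lambda_+$ are tuned separately. Its steady states and their coexistence were studied in [5,6].

Stitely, Giraldo, Krauskopf and Parkins [7] computed the phase diagram of this *unbalanced, open Dicke model* in the $(\lambda_-,\lambda_+)$-plane. They identified a line F, the *pole-flip transition*, on which the poles of the Bloch sphere exchange stability. On F they found numerically an attracting surface of periodic orbits with constant energy. Next to F they found a symmetric chaotic attractor, and they identified a point $\mathrm{FP}_c$ on F as the organizing center of chaos. This chaotic region has since served as a classical reference for dissipative quantum chaos [8,9,10], and a similar scenario occurs in the two-photon model [11]. To our knowledge, all evidence for chaos in this model has been numerical.

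The surface has been explained only in a limit. Stitely *et al.* [12] eliminated a strongly damped cavity adiabatically and interpreted the surface as a signature of the resulting Lipkin-Meshkov-Glick (LMG) model. Exact conservative submanifolds are known in Dicke models with several spin ensembles [13,14], but there the cavity is empty, so that loss plays no role.

Here we show that the LMG dynamics on F is exact for all frequencies and loss rates, although the cavity is occupied. Our main result, for the zero detuning used in the phase diagram of [7], is a proof that chaos emerges from the surface along the whole half-line beyond $\mathrm{FP}_c$, and nowhere before it. We also obtain a formula for the Hopf curve, and show that the surface ceases to be attracting beyond $\mathrm{FP}_c$. The general tools are classical: Melnikov integrals and return maps near homoclinic orbits [15]. Related return maps for conservative flows in four dimensions are analyzed in [16].

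Section II introduces the model and adapted coordinates. Section III treats steady states and the onset of oscillations, and Sect. IV the pole-flip transition. Section V establishes the threshold of chaos, using estimates proved in the Appendix. We conclude in Sect. VI.

## II. Unbalanced Dicke model

### A. Semiclassical model

The scaled field $\alpha$, polarization $\beta$ and inversion $\gamma$ obey [7]

$$
\begin{aligned}
\dot\alpha&=-(\kappa+i\omega)\alpha-i\lambda_-\beta-i\lambda_+\beta^*,\\
\dot\beta&=-i\omega_0\beta+2i\gamma(\lambda_-\alpha+\lambda_+\alpha^*),\\
\dot\gamma&=i\lambda_-(\alpha^*\beta-\alpha\beta^*)+i\lambda_+(\alpha\beta-\alpha^*\beta^*),
\end{aligned}\tag{1}
$$

with $|\beta|^2+\gamma^2=1/4$ and $\kappa,\omega,\omega_0>0$. The system has the parity symmetry $(\alpha,\beta)\to(-\alpha,-\beta)$. Since $\beta$ is bounded and $\alpha$ is damped, there is a compact global attractor. We denote the topological entropy of the flow on it by $h_{\rm top}$.

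Throughout, we write
$$\delta=\lambda_+^2-\lambda_-^2,\qquad K=\kappa^2+\omega^2,\qquad \mu^2=\delta-\omega_0^2 .$$
The line F is given by

$$
\frac{\lambda_+^2}{\lambda_-^2}=\frac{\kappa^2+(\omega+\omega_0)^2}{\kappa^2+(\omega-\omega_0)^2}.\tag{2}
$$

It meets the pitchfork curve of the South pole at $\delta=\omega_0^2$ and $\delta=K$. For $\omega_0^2<K$, these are the points FP and $\mathrm{FP}_c$ of [7].

### B. Coordinates adapted to the pole-flip line

We parameterize the couplings by $g>0$ and $\sigma\ge0$:

$$
\lambda_\pm^2=g^2[\sigma^2+(\omega\pm\omega_0)^2],\qquad \varepsilon=\sigma-\kappa.\tag{3}
$$

Then $\delta=4\omega\omega_0g^2$. The line F is $\varepsilon=0$, and $\varepsilon>0$ is the whole sector between F and the diagonal $\lambda_+=\lambda_-$.

Let $\Lambda_\pm=g(i\sigma-\omega\mp\omega_0)$. Because $|\Lambda_\pm|=\lambda_\pm$, we can choose phases $\phi,\chi$ such that $\Lambda_-=\lambda_-e^{i(\chi-\phi)}$ and $\Lambda_+=\lambda_+e^{-i(\chi+\phi)}$. We set $\alpha=e^{i\phi}A$, $\beta=e^{i\chi}B$, and define real variables by

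$$
A=\frac{x-q+i\omega p}{2g\omega},\qquad B=\frac{\omega_0x+iy}{\delta},\qquad\gamma=\frac{u}{2\delta}.\tag{4}
$$

The coupling terms in (1) become
$$-i(\Lambda_-B+\Lambda_+B^*)=\frac{(\sigma+i\omega)x+y}{2g\omega},\qquad \Lambda_-^*A+\Lambda_+A^*=q-x+(\sigma+i\omega_0)p .$$
Taking real and imaginary parts gives, without approximation,

$$
\begin{aligned}
\dot x&=y-up,\\
\dot y&=-(\omega_0^2+u)x+u(q+\sigma p),\\
\dot u&=4y(x-q-\sigma p)+4\omega_0^2xp,\\
\dot p&=-\kappa p+q,\\
\dot q&=-\kappa q-(\omega^2+u)p-\varepsilon x .
\end{aligned}\tag{5}
$$

The essential feature is that $z=(p,q)$ obeys a linear equation whose only source is $\varepsilon x$.

In terms of $h=u+\delta-2x^2$, spin conservation $4\omega_0^2x^2+4y^2+u^2=\delta^2$ reads

$$
y^2=Y(x^2),\qquad Y(X)=\tfrac12\delta h-\tfrac14h^2+(\mu^2-h)X-X^2.\tag{6}
$$

From (5) we also have

$$
\begin{aligned}
\dot h&=4(\omega_0^2+u)xp-4y(q+\sigma p)\\
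&=-4\frac{d}{dt}(py)-4(\kappa+\sigma)py+4up(q+\sigma p).
\end{aligned}\tag{7}
$$

## III. Steady-state bifurcations and oscillations

Superradiant equilibria occur in the wedge between the saddle-node lines $\kappa|\delta|=2\omega\lambda_-\lambda_+$ [7]. Outside this wedge there are no oscillations either. Indeed, with $\alpha=\alpha_1+i\alpha_2$, system (1) gives

$$
\frac{d}{dt}\big(|\lambda_-\alpha+\lambda_+\alpha^*|^2-\delta\gamma\big)
=-2\kappa\big[(\lambda_-+\lambda_+)^2\alpha_1^2+(\lambda_--\lambda_+)^2\alpha_2^2\big]+8\omega\lambda_-\lambda_+\alpha_1\alpha_2 .\tag{8}
$$

The right side is negative definite when $\kappa|\delta|>2\omega\lambda_-\lambda_+$. Since $\alpha\equiv0$ then forces $\beta\equiv0$, LaSalle's principle shows that every trajectory converges to a pole.

We now consider a superradiant equilibrium of (5). It has $x\ne0$, $q=\kappa p$ and $y=up$. The ratio $r=p/x$ satisfies

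$$
(K+u)r=-\varepsilon,\qquad(\kappa+\sigma)ur=\omega_0^2+u,\qquad4x^2(\omega_0^2+u^2r^2)=\delta^2-u^2.\tag{9}
$$

Eliminating $r$ gives

$$
u^2+\frac{2\omega\omega_0(\lambda_+^2+\lambda_-^2)}{\delta}\,u+\omega_0^2K=0.\tag{10}
$$

For perturbations proportional to $e^{st}$, we eliminate those of $y$ and $q$ with the first and fourth equations of (5), and linearize spin conservation. The characteristic polynomial is then

$$
\frac1u\det\begin{pmatrix}
s^2+\omega_0^2+u&-(\kappa+\sigma)u&rs-\omega_0^2/u\\
\varepsilon&s^2+2\kappa s+K+u&r\\
4x^2(\omega_0^2+urs)&4x^2u^2r&u(1+4x^2r^2)
\end{pmatrix}.
$$

By (9), this equals

$$
s^4+2\kappa s^3+(c_1+c_2)s^2+2\kappa c_1s+c_0,\tag{11}
$$

where
$$c_1=u+\frac{\omega_0^2\delta^2}{u^2},\qquad c_2=K+u,\qquad c_0=\Big(\frac{\delta^2}{u^2}-1\Big)(\omega_0^2K-u^2).$$

The Routh-Hurwitz conditions for stability are $c_0>0$, $c_1>0$ and $c_1c_2>c_0$. A pair of nonzero imaginary eigenvalues occurs exactly when $c_1>0$ and $c_1c_2=c_0$, and its frequency is $\sqrt{c_1}$. The relevant combination factorizes:

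$$
c_1c_2-c_0=(\omega_0^2+u)(K+\delta^2/u).\tag{12}
$$

By (9), the first factor can vanish only on F. The second vanishes at $u=-\delta^2/K$. Inserting this into (10) gives the Hopf curve H, which was found in [7] by continuation:

$$
\lambda_+^2+\lambda_-^2=\frac{\delta^4+\omega_0^2K^3}{2\omega\omega_0K\delta},\qquad 0<\delta<K,\quad\delta^4<\omega_0^2K^3.\tag{13}
$$

The inequalities express $|u|<\delta$ and $c_1=\omega_0^2K^2/\delta^2-\delta^2/K>0$. For $\omega_0^2<K$, the curve H crosses F at $\delta=\omega_0\sqrt K$. Its frequency vanishes at $\delta^4=\omega_0^2K^3$, which locates the Bogdanov-Takens point of [7].

## IV. Pole-flip transition

### A. The invariant sphere

On F we have $\varepsilon=0$, so the sphere $\mathcal S=\{z=0\}$ is invariant. In the original variables it is

$$
\alpha=2g\,e^{i\phi}\,\mathrm{Re}(e^{-i\chi}\beta).\tag{14}
$$

By (7), $h$ is conserved on $\mathcal S$. There the energy per atom, $E=\omega|\alpha|^2+\omega_0\gamma+2\,\mathrm{Re}[\beta^*(\lambda_-\alpha+\lambda_+\alpha^*)]$, equals

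$$
E=\frac{\omega_0}{2\delta}(h-\delta)=\omega_0\gamma-\frac{\delta}{\omega_0}\big[\mathrm{Re}(e^{-i\chi}\beta)\big]^2.\tag{15}
$$

This proves the conservation law observed in [7]. Expression (15) is the LMG Hamiltonian, and (5) reduces to the corresponding equation of motion,

$$
\ddot x=(\mu^2-h)x-2x^3.\tag{16}
$$

For $\delta\le\omega_0^2$, the sphere consists of the poles and periodic orbits. For $\delta>\omega_0^2$, the level $h=0$ is a figure eight formed by the South pole and the homoclinic orbits
$$x=\pm x_0(t),\qquad x_0(t)=\mu\,\mathrm{sech}\,\mu t .$$
Its complement consists of three discs, each filled with periodic orbits around a center. These two cases are the normal and superradiant pole-flip transitions.

### B. Transverse stability

Let $k=\max(\kappa,\omega)$ and $U=k^2p^2+q^2$. For $\varepsilon=0$ and any function $u(t)$ with $|u|\le\delta$,

$$
\dot U=-2\kappa U+2(k^2-\omega^2-u)pq\le-\frac{\delta_g-\delta}{k}\,U,
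\qquad
\delta_g=\begin{cases}K,&\kappa\ge\omega,\\2\kappa\omega,&\kappa\le\omega.\end{cases}\tag{17}
$$

Hence *$\mathcal S$ attracts all trajectories exponentially when $\delta<\delta_g$.* On the other hand, the transverse eigenvalues of the South pole are $-\kappa\pm\sqrt{\delta-\omega^2}$, so $\mathcal S$ is unstable for $\delta>K$. The bound is therefore sharp for $\kappa\ge\omega$.

Along a periodic orbit in $\mathcal S$, we put $p=e^{-\kappa t}\psi$ and $\Delta=\omega^2-\omega_0^2$. This gives the Lamé equation

$$
\ddot\psi+(\Delta+h-\mu^2+2x^2)\psi=0.\tag{18}
$$

Hermite's solutions [17] take the form
$$\frac{\dot\psi}{\psi}=\frac{xy\pm Z}{x^2-\Delta},\qquad Z^2=\Delta\,Y(\Delta),$$
as substitution with (6) and (16) confirms.

If $Z^2\le0$, then $|\psi|^2\propto|x^2-\Delta|$ is periodic, and both transverse Floquet exponents have real part $-\kappa$. If $Z^2>0$, any zeros of $x^2-\Delta$ are simple, and the real parts are

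$$
-\kappa\pm Z\,\big\langle(x^2-\Delta)^{-1}\big\rangle,\tag{19}
$$

where the average over a period is a principal value.

At zero detuning $Z=0$. Every periodic orbit then attracts transversally at exactly the rate $\kappa$, even when the South pole repels. This combination produces the chaos described next.

## V. Emergence of chaotic dynamics

Until Sect. V E we take $\omega_0=\omega$. Then $\varepsilon=2\omega\lambda_-/\sqrt\delta-\kappa$, and $\delta>K$ is equivalent to $\mu>\kappa$. A trajectory is called recurrent if it belongs to its own forward limit set. Our main result has two parts.

**(A) Below the threshold.** *Let $0<\delta_0<K$. There are $z_0>0$ and a neighborhood of $(\delta,\varepsilon)=(\delta_0,0)$ in which every recurrent trajectory contained in $|z|\le z_0$ is an equilibrium or a periodic orbit. If $\delta_0<\delta_g$, which is automatic for $\kappa\ge\omega$, this holds for all recurrent trajectories, and $h_{\rm top}=0$.*

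**(B) Above the threshold.** *Let $\delta>K$ and $L\ge2$. For all sufficiently small $\varepsilon>0$, locally uniformly in $\delta$, there is a compact invariant set whose trajectories make successive loops near the two homoclinic orbits. Write $+$ when the next loop is on the opposite side and $-$ when it is on the same side. Then every bi-infinite sequence with at most $L$ equal consecutive symbols occurs, and every such periodic sequence occurs on a periodic orbit. Moreover,*

$$
\liminf_{\varepsilon\to0^+}\;h_{\rm top}\,\ln(1/\varepsilon)\ \ge\ (2\mu-\kappa)\ln2.\tag{20}
$$

### A. Regular dynamics below the threshold

We first confine the dynamics near $\mathcal S$. Let $\Psi(t,s)$ be the propagator of the homogeneous equation for $z$ along a trajectory. If $\delta_0<\delta_g$, it decays exponentially along all trajectories, by (17).

Otherwise we use Schreiber's theorem [18]: the uniform growth rate of a continuous linear cocycle over a compact flow is the supremum of its Lyapunov exponents over ergodic measures. On $\mathcal S$ these measures are carried by equilibria and periodic orbits. By Sect. IV B their transverse exponents are at most $-\kappa+\mathrm{Re}\,\mu<0$. Thus $\|\Psi(t+\tau,t)\|\le1/4$ on $\mathcal S$ for some $\tau$. By continuity the bound $1/2$ holds in a region $|z|\le z_0$ for nearby parameters.

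In both cases, the trajectories under consideration are bounded for all real times and satisfy

$$
z(t)=-\varepsilon\int_{-\infty}^t\Psi(t,s)\binom{0}{x(s)}ds=O(\varepsilon).\tag{21}
$$

This settles the case $\varepsilon=0$, so let $\varepsilon\neq0$.

**Energy change near the figure eight.** Suppose $\delta_0>\omega^2$. Let $\Sigma$ be the section $y=0$ near the tips $x=\pm\mu$ of the figure eight. Consider a trajectory that starts on $\Sigma$ with $|h|\le h_0$ and does not converge to the South pole. For small $h_0$ it follows half a homoclinic loop, passes the pole, and returns to $\Sigma$ along another half loop.

The pole is hyperbolic, with eigenvalues $\pm\mu$ and $-\kappa\pm\mu$. Hence $\int(|x|+|y|)\,dt=O(d)$ during a passage through a small ball of radius $d$, however long the passage takes. By (7) and (21), this passage changes $h$ by $O(d\varepsilon)$.

Now let $h_0$, $\varepsilon$ and $\delta-\delta_0$ tend to zero. Outside the ball, (21) shows that $z/\varepsilon$ converges, up to parity, to the bounded response $(\hat p,\hat q)$ to $x_0$. Letting $d\to0$ in (7), the change of $h$ per return, divided by $\varepsilon$, tends to
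$$M=-8\kappa\int_{-\infty}^{\infty}\hat p\,\dot x_0\,dt.$$

To find the sign of $M$, put $\nu=x_0^2$, $\hat r=\hat p/x_0$ and $\hat W=x_0\hat q-\dot x_0\hat p$. These obey $d\hat W/dt=-\kappa\hat W-\nu$ and $d\hat r/dt=-\kappa\hat r+\hat W/\nu$. The solution bounded in the past is
$$\hat W(t)=-\int_0^\infty e^{-\kappa s}\nu(t-s)\,ds,\qquad \hat r(t)=\int_0^\infty e^{-\kappa s'}\frac{\hat W(t-s')}{\nu(t-s')}\,ds'.$$
Integration by parts gives $M=4\kappa\int(\hat W-\kappa\hat r\nu)\,dt$, that is,

$$
M=4\kappa^2\int_0^\infty\!\!\int_0^\infty e^{-\kappa(s+s')}\int_{-\infty}^\infty\Big[\frac{\nu(t-s)\nu(t+s')}{\nu(t)}-\nu(t+s'-s)\Big]dt\,ds\,ds'.\tag{22}
$$

The points $t$ and $t+s'-s$ lie between $t-s$ and $t+s'$, and the two pairs have the same sum. Since $\ln\nu$ is strictly concave, the bracket is negative. Hence $M<0$.

**Absence of recurrence near the figure eight.** Fix a small $h_0$ and take, say, $\varepsilon>0$. While $|h|\le h_0$, each return lowers $h$ by at least $|M|\varepsilon/2$, and $h$ varies by $O(\varepsilon)$ between returns. A trajectory that visits $|h|\le h_0/2$ therefore either converges to the pole or descends below $-h_0$. In the latter case it never again exceeds $-3h_0/4+O(\varepsilon)$. For $\varepsilon<0$ the drift is reversed. Thus the pole is the only recurrent trajectory that meets $|h|\le h_0/2$.

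**The remaining trajectories.** The part $|h|\ge h_0/4$ of $\mathcal S$ consists of three invariant discs. Their tangential Lyapunov exponents vanish and their transverse exponents are uniformly negative, so they are normally attracting. By Fenichel's theorem [19], each persists as a locally invariant surface. This surface contains all trajectories that stay near it, and away from its boundary, for all time.

By the Poincaré-Bendixson theorem, recurrent trajectories on these surfaces are equilibria or periodic orbits. If $\delta_0\le\omega^2$ there is no hyperbolic saddle in $\mathcal S$, and this argument applies directly to the whole sphere.

Finally, when all recurrent trajectories are covered, Poincaré recurrence shows that each ergodic measure is carried by an equilibrium or a periodic orbit. The variational principle gives $h_{\rm top}=0$. This proves (A).

### B. Return map above the threshold

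For $\mu>\kappa$, a transverse displacement of order $\varepsilon$ is amplified by a factor of order $|h|^{-\theta}$ near the pole, where $\theta=1-\kappa/\mu\in(0,1)$. It then changes $h$ by an amount comparable to $h$ itself when $|h|$ is of order
$$\eta=\varepsilon^{1/(1+\theta)}=\varepsilon^{\mu/(2\mu-\kappa)}.$$

To make this precise, we define the parity-invariant quantities

$$
\rho^2=\mu^2x^2+y^2,\qquad r=\frac{\mu^2xp+yq}{\rho^2},\qquad W=xq-yp.\tag{23}
$$

On either component of $\Sigma$ we use the coordinates
$$\xi=\frac{h+cr}{\eta},\qquad R=\frac r\eta,\qquad w=\frac W\varepsilon,\qquad\text{where}\quad c=-8\kappa\int_0^\infty e^{-\kappa t}x_0\dot x_0\,dt.$$
We also need the constants
$$J_\pm=\int_0^\infty e^{\pm\kappa t}x_0^2\,dt,\qquad J=J_++J_-=\frac{\pi\kappa}{\sin(\pi\kappa/2\mu)},\qquad D=\frac1{8\mu^3}\Big(\frac{32\mu^4}{\delta}\Big)^{\theta}.$$

The following is proved in the Appendix. *Let $\varepsilon\to0^+$, with $(\xi,R,w,\delta)$ in a compact set on which $\xi\ne0$ and $\delta>K$. The trajectory returns to $\Sigma$ on the same side if $\xi<0$, and on the opposite side if $\xi>0$. Uniformly, its return time $T$ and its new coordinates satisfy*

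$$
\begin{aligned}
\mu T&=\ln\frac{32\mu^4}{\delta\eta|\xi|}+o(1),&\bar w&=-J_-+o(1),\\
\bar R&=D(J_+-w)\frac{\mathrm{sgn}\,\xi}{|\xi|^{\theta}}+o(1),\qquad&\bar\xi&=\xi-4\kappa^2J\bar R+o(1).
\end{aligned}\tag{24}
$$

After one return, $w$ equals $-J_-$ in the limit, and the dynamics reduces to

$$
f(\xi)=\xi-\Gamma\,\frac{\mathrm{sgn}\,\xi}{|\xi|^\theta},\qquad\Gamma=4\kappa^2J^2D>0.\tag{25}
$$

We have $f'>1$, and $f$ maps each half-line onto $\mathbb R$. The case $\theta=\Gamma=1$ is Boole's transformation [20].

### C. Symbolic dynamics

We transfer the dynamics of $f$ to the flow by covering relations, in the manner of [21].

Let $f_\pm^{-1}$ be the inverse branches with values of sign $\pm$. Let $\zeta$ be the $L$th iterate of $0$ under $f_+^{-1}$. Take an admissible sequence $(s_j)$ of period $n$, indexed so that $s_0=+$ and $s_{n-1}=-$.

The composition $f_{s_0}^{-1}\circ\dots\circ f_{s_{n-1}}^{-1}$ ends with at most $L$ applications of $f_+^{-1}$ to a negative number. It therefore maps $\mathbb R$ into $(0,\zeta)$ and has a fixed point. This gives a periodic orbit $(\xi_j)$ of $f$ with signs $s_j$. The same reasoning gives $|\xi_j|\le\zeta$ for all $j$, and hence $|\xi_j|\ge2d$, where now $d=\tfrac12f_+^{-1}(-\zeta)>0$.

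On $d\le|\xi|\le\zeta+d$ we have $f'\ge1+3\varrho$ for some $\varrho>0$. Consider the boxes
$$\mathcal B_j=\{|\xi-\xi_j|\le d,\ |R|\le R_0,\ |w+J_-|\le d'\}.$$
We choose $d'$ so small that the limit of $\bar\xi$ in (24) differs from $f(\xi)$ by less than $\varrho d$. We choose $R_0$ to exceed all limits of $|\bar R|$ by one. These choices do not depend on the sequence, and all boxes lie in one compact set. For small $\varepsilon$, the return map $P$ is continuous there and satisfies

$$
\begin{aligned}
&|\bar R|<R_0-\tfrac12,\quad|\bar w+J_-|<d'/2&&\text{on }\mathcal B_j,\\
&\pm(\bar\xi-\xi_{j+1})>(1+\varrho)d&&\text{on the face }\xi=\xi_j\pm d.
\end{aligned}\tag{26}
$$

Consider the equations $P(v_j)-v_{j+1}=0$, with $v_j\in\mathcal B_j$ and indices modulo $n$. The $\xi$-component has opposite signs on the two $\xi$-faces of $\mathcal B_j$. The $R$- and $w$-components have opposite signs on the corresponding faces of $\mathcal B_{j+1}$. The Poincaré-Miranda theorem gives a solution, and thus a periodic orbit of (1) with the prescribed itinerary.

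The closure of all these orbits is compact and invariant. Since $|\xi|\ge d$ on its intersection with $\Sigma$, the itinerary is continuous. Periodic sequences are dense among the admissible ones, so every admissible sequence occurs.

The admissible sequences have entropy $\ln\varphi_L$, where $\varphi_L^{-1}+\dots+\varphi_L^{-L}=1$. Here $\varphi_L>1$, and $\varphi_L\to2$ as $L\to\infty$. By Abramov's formula [22], the entropy of a measure for a flow is that of the return map divided by the mean return time. With the variational principle, this gives $h_{\rm top}\ge\ln\varphi_L/\max T$. By (24),
$$T=\frac{\ln(1/\varepsilon)}{2\mu-\kappa}+O(1).$$
Letting $\varepsilon\to0$ and then $L\to\infty$ gives (20) and completes the proof of (B).

Entropy is bounded by the sum of the positive Lyapunov exponents [23]. The invariant set therefore also carries an ergodic measure with a positive Lyapunov exponent.

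Physically, the photon number $|\alpha|^2$ on this set is a train of pulses with limiting shape $(\mu^2/\delta)\,\mathrm{sech}^2\mu t$. The phase of the field jumps by $\pi$ between two pulses exactly when $\xi>0$. As F is approached, the energy spread shrinks as $\varepsilon^{\mu/(2\mu-\kappa)}$ and the pulse spacing grows logarithmically. This agrees with the contraction onto the figure eight seen in [7].

### D. Overall phase diagram near the pole-flip line

We can now follow F outward from the origin. At each $\delta$ we take $\varepsilon>0$ sufficiently small and describe the dynamics near $\mathcal S$.

1. For $0<\delta\le\omega^2$, the whole sphere persists and the dynamics on it is regular.
2. For $\omega^2<\delta<\omega\sqrt K$, the dynamics is regular and the superradiant equilibria near $u=-\omega^2$ are stable. This follows from (11) and (12), because (9) gives $\omega^2+u>0$.
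3. For $\omega\sqrt K<\delta<K$, these equilibria repel within the invariant discs, by (12). Trajectories leaving them cannot reach the figure eight, because $M<0$. The Poincaré-Bendixson theorem then gives a pair of superradiant periodic orbits. There is still no chaos.
4. For $\delta>K$, the chaotic sets of (B) exist.

For the values $\kappa=\omega=\omega_0=1$ used in [7,9], F is the line $\lambda_+=\sqrt5\lambda_-$. The three transitions occur at $\lambda_-=1/2$, $2^{-3/4}$ and $2^{-1/2}$, and (A) applies to the entire phase space.

### E. Effect of detuning

The results of Sects. III and IV hold for arbitrary detuning. The inequalities (26) hold with a margin on a compact set, so they survive small changes of all five parameters. Chaos therefore occurs on an open parameter set, which includes nonzero detunings.

Zero detuning is nevertheless special on F itself. Let $\Delta\ne0$ and $\delta>\max(K,\omega_0^2)$, and let $h\to0$. Then $Z^2\to\Delta^2(\delta-\omega^2)>0$, and the period diverges. The principal-value integral of $(x^2-\Delta)^{-1}+\Delta^{-1}$ over a period stays bounded, because this function is $O(x^2)$ near the South pole and its singularities remain simple. Thus the exponents (19) tend to $-\kappa\pm\sqrt{\delta-\omega^2}$.

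For any nonzero detuning, the periodic orbits close enough to the figure eight are therefore transversally unstable, whereas at zero detuning none is. This qualifies the conclusion of [7] that the resonant case is representative.

## VI. Conclusion and outlook

The pole-flip transition contains an exact LMG model, at any loss rate and any detuning. At zero detuning, $\mathrm{FP}_c$ separates the part of F from whose invariant sphere only regular motion emerges from the part from which chaos emerges. The chaotic motion is governed by the explicit map (25), and its scaling exponents depend only on $\kappa$ and $\mu$.

Several questions remain open. We have constructed chaotic invariant sets, but have not shown that they attract a set of positive volume. That would require control of trajectories with $\xi$ near zero, which can leave the neighborhood of $\mathcal S$. For $\kappa<\omega$ and $2\kappa\omega\le\delta<K$, our exclusion of chaos holds only near $\mathcal S$. We have not treated the point $\delta=K$, the period-doubling boundary away from F, or the limit $\varepsilon\to0$ at fixed nonzero detuning. It would also be interesting to learn how the pulse statistics change at finite atom number, once quantum fluctuations of the energy become comparable to $\eta$.

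## Appendix: Derivation of the return map

Let $\ell=\ln(1/\eta)$. Note that $\eta^2/\varepsilon$ and $\varepsilon/\eta$ are positive powers of $\eta$. Constants, including those implied by $O$ and by the two-sided bound $\asymp$, are independent of $\varepsilon$. To prove uniformity, it suffices to consider sequences $\varepsilon\to0^+$ along which $(\xi,R,w,\delta)$ converges. By parity we start at $t=0$ on the side $x>0$.

Inverting (23) gives $p=rx-Wy/\rho^2$ and $q=ry+\mu^2Wx/\rho^2$. Hence
$$m:=|z|/\rho\asymp|r|+|W|/\rho^2.$$
For $\omega=\omega_0$, equations (5) and (7) give

$$
\begin{aligned}
\dot h&=O(m\rho^2),\\
\dot W&=-\kappa W-\varepsilon x^2+O(m^2\rho^2),\\
\dot r&=-\kappa r+GW+O(\varepsilon+m^2),
\end{aligned}\tag{A1}
$$

where
$$G=\frac{(2\mu^2-h-2x^2)(\mu^2x^2-y^2)}{\rho^4}=O(\rho^{-2}).$$

We describe the spin by $a=(x+y/\mu)/2$ and $b=(x-y/\mu)/2$. Then $\rho^2=2\mu^2(a^2+b^2)$, and (5) and (6) give

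$$
\dot a-\mu a,\ \ \dot b+\mu b\ =\ O\big(\rho(\rho^2+|h|+m)\big),\tag{A2}
$$

$$
4\mu^2ab=\mu^2x^2-y^2=-\tfrac12\delta h+\tfrac14h^2+hx^2+x^4.\tag{A3}
$$

**1. Motion of the spin.** Let $t_*$ be the first positive time at which $|a|=b$. Suppose that $m\le\eta^{1/2}$ during a time $O(\ell)$. Then $h=O(\ell\eta^{1/2})$, so $\int(|h|+m)\,dt\to0$. Before $t_*$ we have $\rho\asymp b$ and
$$\frac{d}{dt}\ln b=-\mu+O(b^2+|h|+m).$$
On bounded time intervals the trajectory converges to the homoclinic orbit, on which $b\sim2\mu e^{-\mu t}$. After a large fixed time, $b^2$ decays exponentially and has an arbitrarily small integral. Thus $t_*\to\infty$ and, for $t\le t_*$ within the time interval considered,

$$
\rho\asymp e^{-\mu t},\qquad be^{\mu t}\to2\mu\ \text{ whenever }t\to\infty.\tag{A4}
$$

**2. Approach to the pole.** Let $m_1(t)=\eta+\varepsilon e^{(2\mu-\kappa)t}$. Let $t_0$ be the largest time, not exceeding $t_*$ or $(\ell+\ln\ell)/2\mu$, up to which $m\le\ell m_1$. On $[0,t_0]$ we have $m\le2\ell^2\varepsilon^{1/2}\ll\eta^{1/2}$, so (A4) applies. Therefore
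$$\int_0^{t_0}e^{\kappa s}m^2\rho^2\,ds=O\big(\ell^2\eta^2+\ell^3\varepsilon^{3/2}\big)=o(\varepsilon),$$
and (A1) gives

$$
\frac{e^{\kappa t}W}{\varepsilon}=w-\int_0^te^{\kappa s}x^2\,ds+o(1).\tag{A5}
$$

The right side is bounded, and it tends to $w-J_+$ whenever $t\to\infty$. Hence $|W|/\rho^2=O(m_1)$. Since $\varepsilon+m^2=o(\eta)$, integrating the equation for $r$ gives $r=O(m_1)$ as well. So $m=O(m_1)$, and the bound $m\le\ell m_1$ is never attained.

It follows that $\dot h=O(\eta e^{-2\mu t}+\varepsilon e^{-\kappa t})$. On bounded time intervals, the linear equation for $z$ gives $z/\eta\to Re^{-\kappa t}(x_0,\dot x_0)$. Dominated convergence in (7) then yields
$$h(t_0)=h(0)+cr(0)+o(\eta)=\eta\,(\xi+o(1)).$$

By (A3), $\rho^2(t_0)$ is at least a positive constant times $\eta$. By (A4), this excludes $t_0=(\ell+\ln\ell)/2\mu$. Thus $t_0=t_*$, and (A3) and (A4) give

$$
\mathrm{sgn}\,a(t_*)=-\mathrm{sgn}\,\xi,\qquad4\mu^2b(t_*)^2\sim\frac{\delta\eta|\xi|}{2},\qquad e^{-2\mu t_*}\sim\frac{\delta\eta|\xi|}{32\mu^4}.\tag{A6}
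$$

In particular, $m=O(\varepsilon^{1/2})$ on $[0,t_*]$.

**3. Departure from the pole.** We continue the trajectory until it returns to $\Sigma$ or $m$ reaches $\ell\varepsilon^{1/2}$. Near the pole, $a^2-b^2$ increases by (A2). Hence $|a|>|b|$ after $t_*$, and
$$\frac{d}{dt}\ln|a|=\mu+O(a^2+|h|+m).$$
The trajectory leaves along the homoclinic orbit with the sign of $a(t_*)$. Up to the stopping time we therefore have $t\le\ell/\mu+O(1)$ and

$$
\rho^2\asymp\eta\,e^{2\mu|t-t_*|}.\tag{A7}
$$

For $t\ge t_*$, integrating (A1) gives

$$
\begin{aligned}
W(t)&=\varepsilon e^{-\kappa t}\big(w-J_++o(1)\big)+O(\ell^2\varepsilon\rho^2),\\
r(t)&=e^{-\kappa t}\Big[r(0)+\int_0^te^{\kappa s}GW\,ds\Big]+O(\ell^2\varepsilon).
\end{aligned}\tag{A8}
$$

Since $G=O(\rho^{-2})$, the last term of $W$ contributes only $O(\ell^2\varepsilon)=o(\eta)$ to $r$. By (A7), $\int\rho^{-2}ds=O(1/\eta)$. Also $\varepsilon/\eta=\eta^\theta$, and $\eta=O(\eta^\theta e^{-\kappa t})$ on this time interval. We conclude that

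$$
m=O(\eta^\theta e^{-\kappa t})=O\big(\varepsilon^{1/2}e^{-\kappa(t-t_*)}\big).\tag{A9}
$$

So $m$ never reaches $\ell\varepsilon^{1/2}$, and the trajectory returns to $\Sigma$ at a time $T$, on the side given by (A6). The time-reversed form of (A4) is $|a(t_*)|e^{\mu(T-t_*)}\to2\mu$. Since $|a(t_*)|=b(t_*)$, we obtain $T=2t_*+o(1)$, which is the return time in (24).

**4. The new coordinates.** For fixed $s$, (A2) and (A6) give
$$\frac{(a,b)(t_*+s)}{b(t_*)}\to(-e^{\mu s}\,\mathrm{sgn}\,\xi,\ e^{-\mu s}),\qquad \eta G(t_*+s)\to-\frac{4\mu^2}{\delta\xi}\,\mathrm{sech}^22\mu s.$$
By (A7), $\eta G(t_*+s)=O(e^{-2\mu|s|})$. Dominated convergence in (A8), together with (A5), gives
$$r(T)=\eta^\theta e^{-\kappa T}\Big[\frac{4\mu(J_+-w)}{\delta\xi}+o(1)\Big]+o(\eta).$$
Inserting $e^{-\kappa T}\sim(\delta\eta|\xi|/32\mu^4)^{1-\theta}$ gives the formula for $\bar R$.

On $[t_*,T]$ we have $\rho\asymp e^{-\mu(T-t)}$. By (A9), $m^2/\varepsilon$ is bounded there, and it tends to zero at any fixed distance from $T$. Dominated convergence in the equation for $W$ gives
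$$\bar w\to-\int_{-\infty}^0e^{\kappa s}x_0^2\,ds=-J_- .$$

Finally, (A9) gives $\dot h=O(\eta e^{-(2\mu-\kappa)(T-t)})$ on $[t_*,T]$. For fixed $s$, and up to parity, $z(T+s)/\eta=\bar Re^{-\kappa s}(x_0,\dot x_0)+o(1)$. Dominated convergence in (7) yields
$$\frac{h(T)}{\eta}=\xi-8\kappa\bar R\int_{-\infty}^0e^{-\kappa s}x_0\dot x_0\,ds+o(1).$$
Adding $c\bar R$ and using $\int_{-\infty}^\infty e^{-\kappa s}x_0\dot x_0\,ds=\kappa J/2$ gives the formula for $\bar\xi$. This proves (24).

## References

[1] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[2] C. Emary and T. Brandes, Phys. Rev. E **67**, 066203 (2003).

[3] F. Dimer, B. Estienne, A. S. Parkins, and H. J. Carmichael, Phys. Rev. A **75**, 013804 (2007).

[4] Z. Zhiqiang *et al.*, Optica **4**, 424 (2017).

[5] J. Keeling, M. J. Bhaseen, and B. D. Simons, Phys. Rev. Lett. **105**, 043001 (2010).

[6] M. Soriente, T. Donner, R. Chitra, and O. Zilberberg, Phys. Rev. Lett. **120**, 183603 (2018).

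[7] K. C. Stitely, A. Giraldo, B. Krauskopf, and S. Parkins, Phys. Rev. Research **2**, 033131 (2020), arXiv:2004.04486.

[8] D. Villaseñor, L. F. Santos, and P. Barberis-Blostein, Phys. Rev. Lett. **133**, 240404 (2024).

[9] D. Mondal, L. F. Santos, and S. Sinha, arXiv:2506.05475.

[10] L. Sá, P. Ribeiro, and S. Denisov, arXiv:2605.21628.

[11] J. Li, R. Fazio, and S. Chesi, arXiv:2207.06019.

[12] K. C. Stitely, A. Giraldo, B. Krauskopf, and S. Parkins, arXiv:2201.12775.

[13] D. Mondal, S. Pati, L. F. Santos, and S. Sinha, arXiv:2605.22953.

[14] M. J. Leonhardt, K. Müller, O. Lunt, and A. J. Daley, arXiv:2606.13072.

[15] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983).

[16] S. Bakrani, J. S. W. Lamb, and D. Turaev, arXiv:2008.01911.

[17] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge, 1927), Ch. 23.

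[18] S. J. Schreiber, J. Differential Equations **148**, 334 (1998).

[19] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971).

[20] R. L. Adler and B. Weiss, Israel J. Math. **16**, 263 (1973).

[21] P. Zgliczyński and M. Gidea, J. Differential Equations **202**, 32 (2004).

[22] L. M. Abramov, Dokl. Akad. Nauk SSSR **128**, 873 (1959).

[23] D. Ruelle, Bol. Soc. Brasil. Mat. **9**, 83 (1978).
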